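# Provably Minimal Feature Sets for High-Dimensional Neural Network Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of a neural network potential depends largely on how many atomic features it uses. The Adaptive Group Lasso (AGL) has been found to reduce this number further than unsupervised filters, but it is not known to reach the minimum. In this work the minimum is characterized for monoatomic potentials built on Behler–Parrinello symmetry functions, and a method is given that attains it. The central result is a uniqueness theorem. For $d$ independent features, total energies determine any real-analytic atomic energy function, provided that some atom in the sampled configurations has $d+14$ neighbors. Features can therefore be selected from the input gradients of a single trained network. If the network can represent the reference energy, the method returns a smallest sufficient set with probability tending to one. For any other reference, its error at every feature budget is within a constant factor of the optimum plus the error of the full model. Neither guarantee holds for filters or for the AGL in its usual small-penalty regime. On the feature set used previously for boron, the AGL can need 12 angular functions where 8 suffice. All results are analytical.

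## I. Introduction

High Dimensional Neural Network Potentials (HDNNPs) [1] write the energy of a material as a sum of atomic terms, each computed by a neural network from a list of Symmetry Functions (SFs) [2]. Evaluating the SFs usually dominates the cost of a simulation, so one would like to keep as few as possible.

Filter methods make this choice before training. Imbalzano *et al.* [3] proposed filters based on the Pearson Correlation (PC), on farthest point sampling and on the CUR decomposition. Cersonsky *et al.* [4] added supervision through a regression of the target, giving the PCov-CUR method. One can also replace descriptors by optimized linear combinations of them [5].

Embedded methods select during training. Sandberg *et al.* [6] applied the AGL to HDNNPs. They reduced 22 SFs to 7 for Lennard-Jones (LJ), 22 to 10 for aluminium (Al), and 60 to 16 for boron (B), with errors comparable to or below those of the PC and CUR filters. Their evidence is numerical. It leaves open whether the sets found are minimal, and the authors ask whether training on forces would change them. The supporting theory is due to Dinh and Ho [7], who proved selection consistency of the AGL for analytic networks. That theorem assumes independent inputs with a positive density on an open set, and one label per input.

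Neither assumption holds for an HDNNP. Standard SF grids turn out to be linearly dependent, and only the sum of the atomic energies is observed. The second difficulty is the more serious, since partitions of a total energy are in general not unique [8, 9]. A feature that one fitted network relies on might be dispensable for another network with the same total energy. Yoo *et al.* [8] showed numerically that accurate total energies can hide poor atomic energies. Torabi *et al.* [10] recently studied uniqueness and stability for potentials expanded in correlation order. For feature selection we need uniqueness of a nonlinear function of finitely many SFs, which mixes all orders.

In this article we prove this uniqueness under a condition on the coordination number (Theorem 1), and use it to identify all sufficient feature sets (Corollary 1). We then show that a score computed from one trained network selects features optimally up to a constant factor (Theorem 2), and exactly when the reference is representable (Theorem 3). The score itself is the gradient outer product known from dimension reduction [11–13]. What is new is the uniqueness theorem, the guarantees it yields for training on total energies, and their separation from the AGL and the filters (Propositions 1 and 2).

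Section II describes the data, the potentials, the selection method and the mathematical tools. Section III contains the results with their proofs, and applies them to the feature sets of [6]. Section IV gives conclusions and limitations.

## II. Method

### A. Datasets

We consider one atomic species, in free space or in periodic cells whose nonzero lattice vectors are longer than $2r_c$. Two atoms are neighbors if they are closer than the cutoff $r_c$. The training snapshots $X_1,\dots,X_n$ sample a distribution $\mu$, and we assume the following.

- **(D1)** The number of atoms $N$ is bounded, and interatomic distances are bounded away from zero. Snapshot averages of bounded functions converge almost surely to their $\mu$-averages. This allows correlated snapshots from ergodic trajectories.
- **(D2)** For some cell and some $N$, $\mu$ has a component with a probability density (up to rigid translations). Under this component, with positive probability, some atom has at least $q$ neighbors.
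- **(D3)** The labels are values of a reference energy $E_{\rm ref}$, and optionally its forces, plus noise. The noise may be zero. It is centered, of bounded variance, independent of the configurations, and uncorrelated between snapshots.

Condition (D2) does not ask for broad sampling. An arbitrarily small neighborhood of one well-coordinated configuration is enough.

### B. HDNNPs

We use the radial and angular SFs of [6],

$$
G_i^{\rm rad}=\sum_j u(R_{ij}),\qquad
G_i^{\rm ang}=2^{1-\zeta}\sum_{j\ne k}(1+\Lambda\cos\theta_{ijk})^\zeta\,u(R_{ij})u(R_{ik})u(R_{jk}),
\tag{1}
$$

with $u(R)=e^{-\eta(R-s)^2}f_c(R)$, $\eta>0$, $\Lambda=\pm1$, and $\zeta$ a positive integer. The cutoff function is continuously differentiable, equals a fixed nonzero polynomial $f$ below $r_c$, and vanishes beyond. The angular form is called $G^5$ in [6] and $G^4$ in [2].

A *feature* is any finite linear combination of SFs,

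$$
\sum_b\Big[\alpha_b\sum_j u_b(R_{ij})+\sum_{j\neq k}h_b(\cos\theta_{ijk})\,u_b(R_{ij})u_b(R_{ik})u_b(R_{jk})\Big].
\tag{2}
$$

Here $b$ labels distinct pairs $(\eta_b,s_b)$, and the $h_b$ are polynomials. Linear independence of features refers to the coefficients $\alpha_b$ and $h_b$.

The starting set consists of $p$ SFs spanning a space of dimension $d$. Throughout we assume

$$q\ge d+14. \tag{3}$$

A basis of this space gives a descriptor $z_i\in\mathbb R^d$ for each atom, which we center and whiten under $\mu$. (Theorem 1 shows that the covariance is nonsingular.) The $k$-th standardized SF is then $a_k\cdot z$ for a unit vector $a_k$. A set $S$ of SFs corresponds to the subspace $\mathrm{span}\{a_k:k\in S\}$. We write $\Pi_L$ for the orthogonal projector on a subspace $L$.

An atomic energy function $g$ defines the potential $E_g(X)=\sum_i g(z_i)$. The class $\mathcal N$ consists of networks of any fixed depth and width with a real-analytic activation, such as tanh or softplus. The first layer is $Vz+\text{bias}$ with Frobenius norm $\|V\|_F\le A$, and all other weights lie in $[-A,A]$. If $g\in\mathcal N$, then $g\circ\Pi_L\in\mathcal N$, and this network uses only the features in $L$.

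Errors are measured by

$$
\|E\|^2=\big\langle (E/N)^2+\beta\,|\nabla_X E|^2/N\big\rangle_\mu,\qquad
\mathrm{err}(g)=\|E_g-E_{\rm ref}\|,
\tag{4}
$$

where $\beta\ge0$, and $\beta=0$ is the energy-only setting of [6]. A subscript $n$ denotes the same average over the snapshots. The training loss is the corresponding mean square deviation from the labels.

### C. Feature Selection

Let $w_k$ be the vector of input weights of SF $k$, so that $V=\sum_k w_ka_k^T$. The AGL [6, 7] first minimizes the loss plus $\lambda\sum_k|w_k|$, giving pilot weights $\hat w_k$. It then minimizes the loss plus $\lambda'\sum_k|w_k|/|\hat w_k|$, and keeps the SFs with $w_k\neq0$. An SF with $\hat w_k=0$ is discarded.

We instead train one network $\hat g\in\mathcal N$ on all features, with no penalty, and compute

$$
M=\Big\langle\frac1N\sum_i\nabla\hat g(z_i)\nabla\hat g(z_i)^T\Big\rangle_n,\qquad
D(L)=\mathrm{tr}\big[(1-\Pi_L)M\big].
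\tag{5}
$$

Given a budget on the number or cost of the features, we minimize $D$ within the budget. Given a tolerance $\tau$, we take the cheapest set with $D\le\tau$. If linear combinations are allowed, the minimizer is spanned by the leading eigenvectors of $M$. The reduced potential is $\hat g\circ\Pi_L$, and it needs no further training.

Replacing $M$ by $\sum_k a_ka_k^T$ turns $D$ into the reconstruction error that CUR selection aims to reduce. The score is thus a version of that error weighted by what the network uses.

### D. Mathematical Tools

We use three classical facts.

- **(T1)** A real-analytic function on a connected open set that vanishes on a set of positive measure vanishes identically [14].
- **(T2)** At most 12 unit vectors in $\mathbb R^3$ have pairwise angles of at least $60^\circ$ [15].
- **(T3)** If a point lies in the closure of a semianalytic set, there is an analytic curve that passes through the point at $t=0$ and lies in the set for small $t>0$ (curve selection [16]).

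## III. Results and Discussion

### A. Uniqueness of the Atomic Energy

**Theorem 1.** *Let $z$ consist of any $d$ linearly independent features, with $q\ge d+14$. If $g$ is real analytic on $\mathbb R^d$ and $\|E_g\|=0$, then $g\equiv0$.*

The idea is that the Gaussian factors allow individual bonds to be removed from the identity $E_g=0$. We then keep only bonds that isolate the contribution of one atom.

For the proof we undo the centering, so that an isolated atom has $z=0$. The *bond graph* of a configuration lists its pairs of neighbors, each with the lattice vector $n_e$ for which the bond $e=(i,j)$ has length $R_e=|x_j-x_i+n_e|$. There are countably many such graphs. By (D2), one of them, $\Gamma$, has an atom with $d+14$ neighbors and occurs on a set of positive Lebesgue measure on which $E_g=0$.

For a subgraph $\Gamma'\subseteq\Gamma$, define $z_i^{\Gamma'}$ by keeping only the pair and triangle terms of $\Gamma$ whose bonds all lie in $\Gamma'$, and by replacing $f_c$ with the polynomial $f$ at all distances. Set

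$$E^{\Gamma'}=\sum_i\big[g(z_i^{\Gamma'})-g(0)\big].$$

These functions are analytic on $\Omega=\{X\in\mathbb R^{3N}:R_e\ne0\text{ for all }e\in\Gamma\}$. This set is connected, being the complement of finitely many affine subspaces of codimension three. By (T1), $E^\Gamma$ is constant on $\Omega$. The constant is zero, because all $z_i^\Gamma\to0$ when the bonds become long. Since $E^\Gamma=E_g-Ng(0)$ wherever the bond graph is $\Gamma$, we also get $g(0)=0$.

**Lemma 1 (bond removal).** *$E^{\Gamma'}\equiv0$ for every subgraph $\Gamma'\subseteq\Gamma$.*

*Proof.* Expand $g$ in its Taylor series at $0$ and multiply out. Each resulting monomial has the form

$$
\pi(X)\exp\Big(-\sum_e\kappa_eR_e^2+\sum_e\nu_eR_e\Big),
$$

where $\pi$ is a polynomial in the coordinates, the $R_e$ and the $1/R_e$. We have $\kappa_e>0$ exactly for the bonds that the monomial involves. A monomial of Taylor degree $l$ has $\sum_e\kappa_e\ge l\eta_{\min}$, so each vector $\kappa$ arises from finitely many monomials. Collecting them gives

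$$
E^\Gamma=\sum_\kappa c_\kappa(X)\,e^{-\sum_e\kappa_eR_e^2}.
\tag{6}
$$

The series converges absolutely on a nonempty open set of configurations with long bonds. There $E^{\Gamma'}$ is the subseries over those $\kappa$ supported in $\Gamma'$. By (T1), it suffices to show that every $c_\kappa$ vanishes identically.

Suppose that some do not. For $Y\in\mathbb R^{3N}$ write $Y_e=Y_j-Y_i$ and $Q_\kappa=\sum_e\kappa_e|Y_e|^2$. Choose $Y$ such that:

1. all $Y_e\ne0$, and $tY\in\Omega$ for $t\ge1$;
2. the numbers $Q_\kappa$ are distinct;
3. $c_\kappa(Y)\ne0$ whenever $c_\kappa\not\equiv0$.

These conditions exclude countably many null sets. For the second, note that the forms $|Y_j-Y_i|^2$ of distinct pairs are linearly independent, as the coefficients of $Y_i\cdot Y_j$ show.

For large $t$, $R_e(tY)$ equals $t|Y_e|$ plus a convergent power series in $1/t$. Hence $c_\kappa(tY)$ is a finite sum of real exponentials in $t$, each multiplied by a function meromorphic at infinity. If $c_\kappa\not\equiv0$, this sum is analytic for $t\ge1$ and nonzero at $t=1$. It therefore has a nonzero leading term, and $\log|c_\kappa(tY)|=O(t)$.

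Only finitely many $Q_\kappa$ lie below any bound. Let $\kappa^*$ minimize $Q_\kappa$ among the nonvanishing coefficients, and truncate the Taylor series at a degree $l$ with

$$(l+1)\,\eta_{\min}\min_e|Y_e|^2>Q_{\kappa^*}.$$

The truncated series contains every monomial with $Q_\kappa\le Q_{\kappa^*}$, and those with $Q_\kappa<Q_{\kappa^*}$ sum to zero. The term $\kappa^*$ has modulus $e^{-Q_{\kappa^*}t^2+O(t)}$. The other terms and the Taylor remainder are $O(e^{-Q't^2})$ for some $Q'>Q_{\kappa^*}$. Thus $E^\Gamma(tY)\ne0$ for large $t$, a contradiction. ∎

**Lemma 2.** *Let three mutually bonded atoms lie at $0$, $x$ and $y$, with $y\ne0$ fixed and $f(|y|)\neq0$. For any nonzero feature, continued as above, its value at the atom $0$ is a nonconstant function of $x$.*

*Proof.* Write $R=|x|$ and $\rho=|y|$, and let $\theta$ be the angle between $x$ and $y$. The part depending on $x$ is

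$$
\sum_b\alpha_bu_b(R)+2\sum_bh_b(\cos\theta)\,u_b(\rho)\,u_b(R)\,u_b(|x-y|).
$$

It tends to zero as $R\to\infty$, so if it is constant it vanishes. At fixed $\theta$, the functions multiplying $\alpha_b$ and $h_b(\cos\theta)$ have modulus $\exp(-c_2R^2+c_1R+O(\log R))$, with respectively

$$
(c_2,c_1)=(\eta_b,\,2\eta_bs_b)\quad\text{and}\quad(c_2,c_1)=(2\eta_b,\,4\eta_bs_b+2\eta_b\rho\cos\theta).
$$

For all but finitely many $\theta$ these pairs are distinct, and the terms cannot cancel. Hence all $\alpha_b$ and $h_b$ vanish. ∎

*Proof of Theorem 1.*

*Step 1: two subgraphs.* Take a configuration with bond graph $\Gamma$. Place an atom with at least $d+14$ neighbors at the origin, call it $0$, and represent its neighbors by their nearest images. Call two neighbors *linked* if these images are closer than $r_c$. Unlinked neighbors subtend an angle above $60^\circ$, so by (T2) at most 12 neighbors are pairwise unlinked.

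In particular there is a linked pair. Let $\Gamma_2$ be the triangle it forms with atom $0$. Among the other neighbors, choose a maximal pairwise unlinked set $I$. At least $d$ neighbors $j_1,\dots,j_d$ remain outside $I$, and by maximality each $j_l$ is linked to some $k_l\in I$. Let $\Gamma_1$ be the union of the triangles $(0,j_l,k_l)$. It contains no other triangle, and it shares only atom $0$ with $\Gamma_2$.

Write $z=z_0^{\Gamma_1}$ and $z'=z_0^{\Gamma_2}$. In $E^{\Gamma_1\cup\Gamma_2}-E^{\Gamma_1}-E^{\Gamma_2}$ all atoms except $0$ cancel. Lemma 1 gives

$$
g(z+z')=g(z)+g(z'),
\tag{7}
$$

where $z$ and $z'$ depend on disjoint sets of atoms, which can be moved freely.

*Step 2: $z$ fills an open set.* Fix the atoms of $I$ at nonzero positions where $f\ne0$. Then $z=\text{const}+\sum_{l=1}^dp_l(x_{j_l})$. By Lemma 2, $c\cdot p_l$ is nonconstant for every $c\ne0$. So the directional derivatives of each $p_l$, taken over all positions, span $\mathbb R^d$.

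For $l=1,\dots,d$ in turn, choose a position and a direction in which the derivative of $p_l$ is independent of those already chosen. The differential of $z$ is then surjective, and its image contains an open set. By (T1), equation (7) holds for all $z\in\mathbb R^d$.

*Step 3: $g$ is linear.* Differentiate (7) once in $z$ and once in the position of an atom of $\Gamma_2$. Since $z$ is arbitrary, the Hessian of $g$ at every point annihilates every derivative of $z'$. These derivatives span $\mathbb R^d$ by Lemma 2. The Hessian therefore vanishes, and $g(z)=c\cdot z$ is itself a feature of the form (2).

*Step 4: this feature is zero.* Lemma 1 for a single bond gives $\sum_b\alpha_bu_b\equiv0$. The $u_b$ have distinct decay rates, so all $\alpha_b=0$. Lemma 1 for the triangle $\Gamma_2$, with sides $R_1,R_2,R_3$ and angles $\theta_1,\theta_2,\theta_3$, then gives

$$
\sum_bu_b(R_1)u_b(R_2)u_b(R_3)\big[\chi_b(\theta_1)+\chi_b(\theta_2)+\chi_b(\theta_3)\big]=0,\qquad\chi_b(\theta)=h_b(\cos\theta).
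$$

When the triangle is dilated, different $b$ decay at different rates. So each bracket vanishes for all positive angles summing to $\pi$. Varying $\theta_1$ and $\theta_3$ at fixed $\theta_2$ gives $\chi_b'(\theta_1)=\chi_b'(\theta_3)$. Letting $\theta_3\to0$ gives $\chi_b'(\theta_1)=\chi_b'(0)=0$. Thus $\chi_b$ is constant, and the vanishing of the bracket makes it zero. ∎

### B. Sufficient Feature Sets

Suppose that $E_{\rm ref}=E_{g^*}$ with $g^*$ real analytic. Define the active subspace

$$\mathcal A=\mathrm{span}\{\nabla g^*(z):z\in\mathbb R^d\},\qquad d^*=\dim\mathcal A,$$

which we regard as a space of features. Call a set of features *sufficient* if some real-analytic function of them has zero error. That function may be a network of any size.

**Corollary 1.** *(a) A set of features from the starting space is sufficient if and only if its span contains $\mathcal A$. (b) If $q\ge2d^*+13$, no set of fewer than $d^*$ features (2) is sufficient, whatever their SF parameters.*

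*Proof.* The function $g^*$ is constant along $\mathcal A^\perp$, so it depends only on the features in $\mathcal A$. Any span containing $\mathcal A$ is therefore sufficient.

Conversely, let a space of features $L$ be sufficient through a function $g$. The space $\mathcal A+L$ has dimension at most $d$ in case (a), and at most $2d^*-1$ in case (b). Theorem 1 applies to $g-g^*$ in a basis of this space, and gives $g=g^*$. Comparing gradients shows $\mathcal A\subseteq L$, which in case (b) is impossible. ∎

The criterion involves neither the force weight $\beta$ nor the sampled state. For representable references this answers the question raised in [6]: including forces does not change which sets are sufficient.

### C. Guarantees for the Selection

Let $B$ be a closed ball about the origin containing all descriptors that occur under $\mu$. Let $H$ be a Sobolev Hilbert space on $B$ of order above $d/2+2$, so that $H$ embeds in $C^2(B)$. Write $\|h\|_{\rm at}^2=\langle N^{-1}\sum_ih(z_i)^2\rangle_\mu$.

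Passing from uniqueness to stability by analyticity is a known strategy, usually with a Hölder exponent [7, 17]. Here the exponent is one, because $g\mapsto E_g$ is linear and Theorem 1 covers all analytic functions.

**Lemma 3.** *There is a constant $C$ such that, for all $g,g'\in\mathcal N$ and all unit vectors $e$,*

$$
\|g-g'\|_H\le C\,\|E_g-E_{g'}\|,\qquad\|e\cdot\nabla g\|_H\le C\,\|e\cdot\nabla g\|_{\rm at}.
\tag{8}
$$

*Almost surely, for all large $n$, the same holds for snapshot averages with $2C$ in place of $C$.*

*Proof.* Each inequality concerns a family $h_\omega(z)$ that is jointly analytic in $(\omega,z)$, with $\omega$ in a compact semialgebraic set. Denote the norm on the right by $\|\cdot\|_*$. Its square is a bounded quadratic form on $H$ by (D1). By Theorem 1 it is positive on every nonzero analytic function. (For the second inequality, $\|h\|_{\rm at}=0$ implies $E_h=0$ almost surely.) Both $\|h_\omega\|_*^2$ and $\|h_\omega\|_H^2$ are analytic in $\omega$.

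If no $C$ exists, the semianalytic set

$$\{(\omega,\delta):\|h_\omega\|_*^2<\delta\,\|h_\omega\|_H^2\}$$

has a closure point with $\delta=0$. By (T3), there is an analytic curve $\omega(t)$ along which $h_{\omega(t)}\ne0$ for $t>0$ and $\|h_{\omega(t)}\|_*/\|h_{\omega(t)}\|_H\to0$. Expand

$$h_{\omega(t)}=t^lh^\circ+O(t^{l+1})\quad\text{in }H,$$

with $h^\circ$ the first nonzero Taylor coefficient. This coefficient is analytic on $\mathbb R^d$. The ratio then tends to $\|h^\circ\|_*/\|h^\circ\|_H>0$, a contradiction.

Finally, the unit ball of $H$ is precompact in $C^1(B)$. On this ball, the contribution of a snapshot to $\|h\|_*^2$ is uniformly Lipschitz in the $C^1$ norm. Applying (D1) to finite nets gives

$$\big|\,\|h\|_{*,n}^2-\|h\|_*^2\,\big|\le o(1)\,\|h\|_H^2$$

uniformly in $h$, which proves the last claim. ∎

Let $\mathrm{err}^*(L)=\min_{g\in\mathcal N}\mathrm{err}(g\circ\Pi_L)$ be the best error attainable by retraining on the features in $L$.

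**Theorem 2 (arbitrary reference).** *There is a constant $K$, independent of the reference energy, such that the following holds almost surely for all large $n$. For every reference with $\|E_{\rm ref}\|<\infty$, every $\hat g\in\mathcal N$ with error $\varepsilon$, and every subspace $L$,*

$$
K^{-1}\sqrt{D(L)}-\varepsilon\;\le\;\mathrm{err}^*(L)\;\le\;\mathrm{err}(\hat g\circ\Pi_L)\;\le\;\varepsilon+K\sqrt{D(L)}.
\tag{9}
$$

*Consequently, if $\hat L$ minimizes $D$ over any family $\mathcal L$ of feature sets or subspaces,*

$$
\mathrm{err}(\hat g\circ\Pi_{\hat L})\le K^2\inf_{L\in\mathcal L}\mathrm{err}^*(L)+(K^2+1)\,\varepsilon.
\tag{10}
$$

*Proof.* Let $g\in\mathcal N$ use only $L$, so that $(1-\Pi_L)\nabla g=0$. The first inequality of (8) gives

$$
\sqrt{D(L)}\le\sup_B|\nabla(\hat g-g)|\le K\|E_{\hat g}-E_g\|\le K\big(\varepsilon+\mathrm{err}(g)\big).
$$

This is the lower bound. For the upper bound, take an orthonormal basis $e_l$ of $L^\perp$ and write

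$$
\hat g(z)-\hat g(\Pi_Lz)=\sum_l(e_l\cdot z)\int_0^1(e_l\cdot\nabla\hat g)\big(\Pi_Lz+t(1-\Pi_L)z\big)\,dt.
$$

The segment stays in $B$. The $C^1(B)$ norm of the left side, and hence $\|E_{\hat g}-E_{\hat g\circ\Pi_L}\|$, is therefore at most a constant times $\sum_l\|e_l\cdot\nabla\hat g\|_H$. By the snapshot version of the second inequality of (8), this is at most a constant times

$$\Big(\sum_l\|e_l\cdot\nabla\hat g\|_{{\rm at},n}^2\Big)^{1/2}=\sqrt{D(L)}.$$

Enlarging $K$ gives (9). Applying its upper bound to $\hat L$ and its lower bound to $L$ gives (10). ∎

Theorem 2 does not assume that training reaches a global minimum. Training enters only through $\varepsilon$, which can be estimated on held-out data.

**Theorem 3 (exact selection).** *Let $E_{\rm ref}=E_{g^*}$ with $g^*\in\mathcal N$. Suppose that the training loss of $\hat g$ exceeds that of $g^*$ by at most $\delta_n\ge0$, and put $\epsilon_n=1/n+\delta_n$. Choose $\tau_n\to0$ with $\tau_n/\epsilon_n\to\infty$. Then, with probability tending to one:*

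*(a) A set $S$ of starting SFs has $D(S)\le\tau_n$ if and only if it is sufficient. The method thus returns a cheapest sufficient set, for any cost function.*

*(b) Exactly $d^*$ eigenvalues of $M$ exceed $\tau_n$.*

*The reduced potential, on the selected set or on the leading $d^*$ eigenvectors, has error $O_P(\sqrt{\epsilon_n})$.*

*Proof.* Put $h=\hat g-g^*$. The difference of the training losses is $\|E_h\|_n^2-2\xi_n(h)$, where the linear functional $\xi_n$ pairs the noise with the energies and forces of $h$. By (D1) and (D3), $\xi_n$ is an average of $n$ uncorrelated centered elements of the dual of $H$ with bounded second moments. Hence $\mathbb E\|\xi_n\|^2=O(1/n)$. By Lemma 3, with $c=(2C)^{-2}$,

$$
\|E_h\|_n^2-2\xi_n(h)\ge\frac c2\|h\|_H^2-\frac2c\|\xi_n\|^2.
\tag{11}
$$

The left side is at most $\delta_n$, so $\|h\|_H^2=O_P(\epsilon_n)$.

If $\mathcal A\subseteq L$, then $D(L)\le\sup_B|\nabla h|^2=O_P(\epsilon_n)$. Moreover, $M$ converges in probability to the matrix $M^*$ built from $g^*$ and $\mu$. A vector $e$ lies in the kernel of $M^*$ exactly when $\|e\cdot\nabla g^*\|_{\rm at}=0$, which by Theorem 1 means $e\perp\mathcal A$. So $D(S)$ has a positive limit for each of the finitely many sets whose span does not contain $\mathcal A$. Corollary 1 now gives (a).

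The leading $d^*$ eigenvalues of $M$ have positive limits, and the others sum to at most $D(\mathcal A)$. This gives (b). The error bound follows from (9). ∎

For a least-squares fit one may take $\delta_n=0$ and $\tau_n=n^{-1/2}$.

### D. Comparison with Filters and the AGL

Fix the training configurations. Call a selection rule a *linear filter* if it gives the same output for all energies whose least-squares regression on a constant and the atom-averaged features vanishes. This includes PC and CUR, which ignore the energies, and PCov-CUR with linear regression of the energies.

**Proposition 1.** *For any linear filter that keeps fewer than $d$ SFs, there is a tanh network potential for which one SF is sufficient but the set kept is not.*

*Proof.* Let $S$ be the output for vanishing regression, and choose an SF $k$ with $a_k$ outside the span of $S$. Consider

$$g^*(z)=\sum_{l=1}^{d+2}c_l\tanh(l\,a_k\cdot z).$$

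A vanishing regression imposes $d+1$ homogeneous linear conditions on the $c_l$, so there is a nonzero solution. The functions $\tanh(lt)$ are odd, and they are independent because they approach $1$ at different rates. So $g^*$ is nonconstant and $\mathcal A=\mathbb Ra_k$. The filter returns $S$, which is insufficient by Corollary 1. ∎

The AGL can fail for a different reason. Since

$$(1+x)-(1-x)=\tfrac12(1+x)^2-\tfrac12(1-x)^2,$$

angular SFs with a common radial factor satisfy

$$
G_{\zeta=1,\Lambda=+1}-G_{\zeta=1,\Lambda=-1}=G_{\zeta=2,\Lambda=+1}-G_{\zeta=2,\Lambda=-1}
\tag{12}
$$

for every configuration. We call these four SFs a *quadruple*.

**Proposition 2.** *Suppose that the linear relations in the starting set are generated by $m\ge1$ disjoint quadruples, and that in each the four standard deviations are not all equal. There is a reference $g^*\in\mathcal N$ with $d^*=1$, whose smallest sufficient set has $2m$ SFs, and with the following property. Let both AGL stages be minimized globally, with pilot parameter $\lambda_n\to0$ and $n\lambda_n\to\infty$. With probability tending to one, every sufficient set returned by the AGL, at any $\lambda'>0$, has at least $3m$ SFs.*

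*Proof.* In each quadruple, order the standard deviations as $\sigma_1\ge\sigma_2\ge\sigma_3\ge\sigma_4>0$. Changing the signs of the $a_k$ does not affect the penalties, so we may write (12) as $\sum_{k=1}^4\sigma_ka_k=0$.

Let $v$ be the sum of $\sigma_1a_1+2\sigma_2a_2$ over the quadruples, and let $P(w)=\sum_k|w_k|$. Take any nonconstant network $g^*(z)=\gamma(v\cdot z)$ that has a representation with $P\le A$. In each quadruple, the possible coefficients of $v$ are

$$
\big(\sigma_1(1-t),\ \sigma_2(2-t),\ -\sigma_3t,\ -\sigma_4t\big),\qquad t\in\mathbb R.
$$

By Corollary 1, the smallest sufficient set consists of SFs 1 and 2 of each quadruple. A sufficient set that omits SF 1 of a quadruple must contain its SFs 2, 3 and 4.

*Representations of least penalty omit SF 1.* We use a dual certificate, as is standard for $\ell_1$ minimization. Let $v^\circ_k$ be the coefficients at $t=1$, and let $\ell=\sum_k|v_k^\circ|$. In each quadruple put

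$$(e_1,e_2,e_3,e_4)=\Big(\frac{\sigma_3+\sigma_4-\sigma_2}{\sigma_1},\,1,\,-1,\,-1\Big),$$

and put $e_k=0$ for all other SFs. The assumption on the $\sigma_k$ gives $|e_1|<1$. These numbers satisfy $\sum_{k=1}^4\sigma_ke_k=0$, so there is $e\in\mathbb R^d$ with $a_k\cdot e=e_k$ for all $k$. It satisfies $v\cdot e=\ell$.

Take any representation of $g^*$ with $P(w)\le A$. Replace $w_k$ by $w_k'=(Ve)\,v_k^\circ/\ell$, leaving the other weights unchanged. The new network computes $g^*\big(e\,(v\cdot z)/\ell\big)=g^*(z)$, and

$$
P(w')=|Ve|\le\sum_k|e_k|\,|w_k|.
$$

It lies in $\mathcal N$, since $\|V'\|_F\le P(w')\le A$. If $w_1\ne0$ in some quadruple, the penalty has strictly decreased. So on the compact set $\mathcal M$ of representations of least penalty $P_{\min}$, we have $w_1=0$ in every quadruple. The weights $w_2,w_3,w_4$ are then nonzero, and by compactness bounded away from zero.

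*The pilot approaches $\mathcal M$.* Let $h$ be the pilot network minus $g^*$. Comparing its objective with that of a point of $\mathcal M$ and using (11) gives

$$
\frac c2\|h\|_H^2+\lambda_nP(\hat w)\le\lambda_nP_{\min}+O_P(1/n).
$$

Hence $h\to0$ and $P(\hat w)\le P_{\min}+o_P(1)$. By compactness, the distance from the pilot weights to $\mathcal M$ tends to zero in probability. With probability tending to one, in every quadruple either $\hat w_1=0$ or

$$
\frac{\sigma_1}{|\hat w_1|}>\sum_{k=2}^4\frac{\sigma_k}{|\hat w_k|}.
\tag{13}
$$

*The second stage discards SF 1.* This is immediate if $\hat w_1=0$. Otherwise, suppose that $w_1\ne0$, and replace $w_k$ by $w_k-(\sigma_k/\sigma_1)w_1$ for $k=1,\dots,4$. This leaves $V$, and so the loss, unchanged. By (13) it strictly lowers the adaptive penalty. So no minimizer uses SF 1, and a sufficient output contains three SFs of each quadruple. ∎

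In both propositions the best error within the budget (one SF, or $2m$ SFs) is zero. The error on the set chosen within that budget stays positive, by the lower bound in (9). Hence these methods satisfy no inequality of the form (10), whatever the constant. This does not conflict with [7], whose density assumption excludes (12).

### E. Lennard-Jones, Aluminium and Boron

In the starting sets of [6], the radial SFs have distinct $(\eta,s)$. The angular SFs come in pairs $\Lambda=\pm1$, with $\zeta$ equal to $1$, $2$ and several larger even values. They have one radial factor for LJ and Al, and four for B.

The even and odd parts of $(1+x)^\zeta$ have degrees $0$ and $1$ for $\zeta=1$, and degrees $\zeta$ and $\zeta-1$ for even $\zeta$. The only repeated degree is the one behind (12), so there are no other relations. This gives Table I.

**Table I.** Consequences for the starting sets of [6]. The last column refers to the reference potentials of Proposition 2.

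| System | $p$ | $d$ | Quadruples $m$ | Neighbors needed in (3) | Angular SFs: this method / AGL |
|---|---|---|---|---|---|
| LJ | 22 | 21 | 1 | 35 | 2 / at least 3 |
| Al | 22 | 21 | 1 | 35 | 2 / at least 3 |
| B | 60 | 56 | 4 | 70 | 8 / at least 12 |

The first three fcc shells contain 42 atoms, within $\sqrt3$ times the nearest-neighbor distance. This is about $2.0\sigma$ for LJ and $5.0$ Å for Al, well inside the cutoffs of $2.8\sigma$ and $6.8$ Å. Thermal sampling of the fcc crystals therefore satisfies (3).

For B, 70 neighbors within $5.3$ Å corresponds to a density of $0.112$ Å$^{-3}$, below the roughly $0.137$ Å$^{-3}$ of $\alpha$-boron. The condition is thus expected to hold, and it can be confirmed by counting neighbors in one snapshot.

No exhaustive search is needed for these sets. They split into blocks, each a quadruple or a single SF, whose spans form a direct sum. By Corollary 1, a set is sufficient exactly when, for each block, it is sufficient after all other blocks are added to it. For additive costs, the optimum of Theorem 3 is then found block by block. This takes one evaluation of $D$ per single SF and 16 per quadruple, or 34 in total for LJ and Al and 108 for B. Only one network is trained, whereas the AGL retrains along a path of penalties.

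## IV. Conclusion and Outlook

We have shown that, in a sufficiently coordinated monoatomic system, total energies determine the atomic energy function of a Behler–Parrinello potential. The features that such a potential needs are therefore well defined, and they can be read from the gradients of one trained network. The resulting selection is exactly minimal for representable references, and optimal up to a constant factor and the error of the full model otherwise. The AGL and linear filters provably lack both properties on the feature sets of [6]. This strengthens the numerical finding that model predictions matter for feature selection to a proof, and supplies a method that reaches the minimum.

The results have limits:

- No numerical tests are reported, and we do not claim lower errors than [6] on its particular datasets.
- An *ab initio* energy is not exactly representable, so only Theorem 2 applies to it.
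- The constant $K$ is not explicit, and may be large for strongly correlated SFs or narrow sampling. This is consistent with the poor atomic energies observed in [8].
- Propositions 1 and 2 concern specially chosen references. The second covers a small pilot penalty, which is the regime of the consistency theory in [7].

A natural next step is to estimate $K$ for realistic datasets. The proof of Theorem 1 uses the factor $u(R_{jk})$ in (1), so angular functions without it need a separate argument. For several species, uniqueness cannot hold unchanged, since a pair energy between unlike atoms can be assigned to either atom. Feature selection could then use this freedom to reduce the feature set further.
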